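\documentclass[11pt]{amsart}
\usepackage{fullpage,hyperref}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{refthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\ph}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Immersibility and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Manin and Weinberger on when the
  immersibility of a smooth or PL $m$-manifold in $\RR^n$ is decidable.  One
  algorithm, a search for finite quotients of a lifting problem, covers all the
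  decidable cases.  The proof also widens the undecidable range in even
  codimension from $5m \geq 4n$ to $3m \geq 2n+2$.
\end{abstract}
\maketitle

\section{Introduction}

By the theory of Smale and Hirsch \cite{Hirsch}, a smooth $m$-manifold immerses
in $\RR^n$, $n>m$, exactly when its stable normal bundle is represented by a
bundle of rank $n-m$.  Haefliger and Po\'enaru \cite{HaeP} found a criterion of
the same kind for PL manifolds.  Manin and Weinberger \cite{MW} asked whether an
algorithm can check these criteria, and showed that the answer depends on the
category and on the parity of the codimension.

Their positive results come from several different algorithms.  In this paper we
replace them all by one, modeled on McKinsey's solution \cite{McK} of the word
problem in residually finite groups.  We look for a solution of the relevant
lifting problem, and at the same time for a finite quotient of the problem which
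has no solution.  One of the two searches must succeed.

\subsection{Summary of old and new results} \label{S:summary}

Manifolds are compact and may have boundary.  We write $c=n-m$ for the
codimension.
\begin{refthm}{\ref{main}}
  For $n \geq 4$, immersibility of $m$-manifolds in $\RR^n$ behaves as follows.
  \begin{description}
  \item[Smooth, $c$ odd or $m<2c$] It is decidable.
  \item[Smooth, $c$ even and $m \geq 2c+2$] It is undecidable, even for closed
    manifolds.
  \item[PL, $c \neq 2$] It is decidable.
  \item[PL, $c=2$] It is undecidable for $n \geq 8$ if the immersion must be
    locally flat, and decidable if it need not be.
  \end{description}
  The algorithms are uniform in $m$ and $n$.
\end{refthm}
This is the main theorem of \cite{MW}, except that undecidability is proved there
only for $m \geq 4c$.

Like \cite{MW}, we quote the classical theorems which turn immersibility into a
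lifting problem.  One of them needs a comment.  For codimension $2$ immersions
which need not be locally flat, the criterion comes from a splitting theorem of
Cappell and Shaneson, whose proof we know in print only for oriented
neighborhoods.  For non-orientable manifolds, \cite[end of \S3]{MW} uses the
criterion equivariantly on the orientation cover.  We assume it in that same
form and do not reprove it.  Nothing outside this one non-orientable subcase
depends on that assumption.

\subsection{Methods}

The proof in \cite{MW} computes Postnikov towers and Pontryagin classes, and
calls on the lifting algorithms of \cite{CKV,Vok} and their equivariant versions.
For PL manifolds in codimension $1$ it also constructs all smoothings, which
requires algorithms for identifying exotic spheres.  We need none of these.  The
only topological algorithms we import are Brown's computation of homotopy groups
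as abstract groups \cite{Brown} and the standard algorithms for semialgebraic
sets \cite{BPR}.

The main point is Lemma \ref{finite}.  In each decidable case the lifting problem
is, up to finite groups, a system of linear equations over $\ZZ$, and so its
failure can be seen modulo some integer.  The algorithm never has to find the
system or the integer.  The cohomological fact behind the lemma is familiar from
the theory of profinite completion \cite{AM,Sul}.  Its closest algorithmic
relatives are the arguments of Vok\v r\'inek \cite{Vok} and Manin \cite{Man},
who construct actions on Postnikov stages by killing finite obstructions with
multiplication maps.  See also Epelbaum \cite{Epe} for smooth immersions of odd
codimension in other target manifolds.

The algorithm needs finite models of classifying spaces.  We compute their
homotopy groups from exact sequences, in the spirit of \cite{Schon} and as is
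done for $BG_c$ in \cite{MW}.  Then we simply guess a model and check it.  This
works for $BPL$ too, which is why smoothings are not needed.

For undecidability we keep the two ideas used in \cite{MW}: Whitehead products
encode quadratic equations \cite{CKMVW}, and the top Pontryagin class is the
square of the Euler class.  We remove most of the bookkeeping by making the
equations homogeneous, and we obtain the manifolds by surgery below the middle
dimension.

\subsection{Complexity}

Our searches come with no bound on their running time.  As in \cite{MW}, the
input is promised to be a manifold.

\section{Effective representation}

A property can be \emph{confirmed} if some algorithm halts exactly on the objects
which have it.  If we can list a class of objects, and one of them has a
confirmable property, then we can find such an object by running the tests in
parallel.  We call this \emph{search}.

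A \emph{finite complex} is a simplicial set with finitely many nondegenerate
simplices.  An \emph{enumerable space} is the union of a computable increasing
sequence of finite complexes.  A map from a finite complex to an enumerable space
is specified by a simplicial map on an iterated barycentric subdivision.  By
simplicial approximation, we can list representatives of all homotopy classes,
and we can confirm that two maps are homotopic.  Lifts are understood up to
homotopy unless they are called \emph{strict}.  If a simplicial map lifts through
a Kan fibration, then it has a strict simplicial lift.

\subsection{Computational homotopy theory}

\subsubsection{Lifting problems}
Let $B$ be a connected simplicial set.  Choose finitely many local systems
$\Lambda_j$ on $B$ with stalk $\ZZ$, integers $n_j \geq 2$, and normalized
cocycles $\kappa_j \in Z^{n_j+1}(B;\Lambda_j)$.  Define $L \to B$ by letting a
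simplex over $b:\Delta^k \to B$ be a tuple of normalized cochains
$x_j \in C^{n_j}(\Delta^k;b^*\Lambda_j)$ with $\delta x_j=b^*\kappa_j$.  This is
the usual Kan fibration with fiber $K=\prod_j K(\ZZ,n_j)$ and $k$-invariants
$\kappa_j$.  We call it \emph{linear}, since the strict lifts of $f:X \to B$ are
the solutions of
\begin{equation} \label{linear}
  \delta x_j=f^*\kappa_j, \qquad x_j \in C^{n_j}(X;f^*\Lambda_j).
\end{equation}

Let $m \geq 2$.  A map $\ph:A \to B$ of connected spaces is \emph{almost linear
through dimension $m$} if it has a lift $u:A \to L$ to some linear fibration,
such that $u$ is an isomorphism on $\pi_1$ and has finite kernel and cokernel on
$\pi_2,\ldots,\pi_m$.  We call a space \emph{$\pi$-finite} if it is connected
and all its homotopy groups are finite.

\begin{lem} \label{finite}
  Let $\ph:A \to B$ be almost linear through dimension $m$, and let $f:X \to B$
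  be a simplicial map from a finite complex of dimension at most $m$.  If $f$
  does not lift to $A$, then there is a Kan fibration $E \to B$ with
  $\pi$-finite fiber such that $\ph$ lifts to $E$ and $f$ does not.
\end{lem}
\begin{proof}
  Define $L_N \to B$ in the same way as $L$, using cochains modulo $N$.  Over
  each simplex of $B$, the reduction $L \to L_N$ is the product of that simplex
  with a surjection of simplicial abelian groups.  So it is a Kan fibration,
  with fiber $NK \cong K$.  Given a Kan fibration $P \to L_N$ with connected
  fiber, write $P_\infty$ for its pullback to $L$, and $P_R$ for its pullback to
  $L_R$ when $N \mid R$.  These spaces all have the same fundamental group.

  \textbf{Step 1.} \emph{If $\Pi$ is a local system of finite abelian groups on
  $P$, then every class in $H^*(P_\infty;\Pi)$ comes from some $P_R$.}

  The telescope of the multiplication maps of $K$ is $\prod_j K(\QQ,n_j)$, whose
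  reduced homology with finite coefficients vanishes.  Each homology group of
  $K$ with finite coefficients is finite.  So in each positive degree $b$ it is
  killed by the map $r:K \to K$, for some integer $r>0$.  By duality the same
  holds for $H^b(K;\Pi)$.

  Now consider the Serre spectral sequences
  \[H^a(P_R;H^b(K;\Pi)) \Longrightarrow H^{a+b}(P_\infty;\Pi).\]
  Passing from $R$ to $rR$ multiplies the fiber by $r$.  Hence the direct limit
  of these spectral sequences is concentrated in the row $b=0$, and
  $\varinjlim H^*(P_R;\Pi) \cong H^*(P_\infty;\Pi)$.

  \textbf{Step 2.} \emph{There is a Kan fibration $P \to L_N$ with $\pi$-finite
  fiber such that $\ph$ lifts to $P_\infty$ and $f$ does not.}

  The homotopy fiber $F$ of $u$ is connected, and $\pi_k(F)$ is finite for
  $k<m$.  The group $\pi_1(F)$ is abelian, being a quotient of $\pi_2(L)$.  Let
  \[A \to A^{m-1} \to \cdots \to A^1 \to A^0=L\]
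  be the Moore--Postnikov tower of $u$.  The fibration $A^k \to A^{k-1}$ is
  classified by a local system $\Pi$ with stalk $\pi_k(F)$ and a class in
  $H^{k+1}(A^{k-1};\Pi)$; see \cite{Rob}.

  Suppose that $A^{k-1} \simeq P_\infty$ over $L$, for some $P \to L_N$ with
  $\pi$-finite fiber; this is trivially so for $k=1$.  By Step 1, the local
  system and the class both come from some $P_R$.  So $A^k$ is also pulled back
  from a fibration with $\pi$-finite fiber, now over $L_R$.  By induction we may
  write $A^{m-1} \simeq P_\infty$.  The homotopy fiber of $A \to A^{m-1}$ is
  $(m-1)$-connected, so a lift of $f$ to $A^{m-1}$ would give a lift to $A$.

  \textbf{Step 3.} \emph{For some $R$, the map $f$ does not lift to $E=P_R$.}

  Put the finite system \eqref{linear} in Smith normal form $d_iy_i=z_i$.  Let
  $R$ be a multiple of $N$ and of every nonzero $Nd_i$, larger than every
  $|z_i|$.  Suppose that $y$ is a solution modulo $R$.  If $d_i=0$, then
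  $z_i=0$.  If $d_i \neq 0$, then $d_i \mid z_i$ and
  $y_i \equiv z_i/d_i \pmod N$.  Thus every solution modulo $R$ agrees modulo
  $N$ with an integer solution.

  A strict lift of $f$ to $P_R$ consists of strict lifts to $P$ and to $L_R$
  which agree in $L_N$.  Replacing the second by an integer solution would give
  a lift to $P_\infty$, contrary to Step 2.  Finally, $\ph$ lifts to $P_R$, and
  the fiber of $P_R \to L_R \to B$ is $\pi$-finite.
\end{proof}

\begin{prop} \label{decide}
  There is an algorithm which, given $m \geq 2$ and simplicial maps
  $X \xrightarrow{f} B \xleftarrow{\ph} A$ of finite complexes, decides whether
  $f$ lifts to $A$, provided that $\dim X \leq m$ and that $\ph$ is almost
  linear through dimension $m$.
\end{prop}
\begin{proof}
  Call a simplicial factorization $A \to E' \to B$ of $\ph$ through a finite
  complex a \emph{refutation} if
  \begin{itemize}
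  \item $E' \to B$ has the Kan lifting property for the horns of $\Delta^k$,
    $k \leq m+1$, and
  \item $f$ has no strict simplicial lift to $E'$.
  \end{itemize}
  Both conditions are finite checks.  The algorithm searches simultaneously for
  a lift and for a refutation.  We show that exactly one of them exists.

  Given a refutation, repeatedly attach fillers for the horns of $\Delta^k$ over
  $B$, for $k \geq m+2$.  This does not change the $m$-skeleton.  So the result
  is a Kan fibration over $B$ to which $f$ has no strict lift, and hence no
  lift.  Since $\ph$ factors through it, $f$ does not lift to $A$.

  Conversely, suppose that $f$ does not lift, and take $E \to B$ from Lemma
  \ref{finite}.  We may assume that it is a minimal fibration \cite[\S10]{May}.
  Then the number of $k$-simplices of $E$ with a given boundary and a given
  image in $B$ is at most the order of $\pi_k$ of the fiber.  So $E$ has finite
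  skeleta, and its skeleton of dimension $\max(m+1,\dim A)$ gives a refutation.
\end{proof}

\subsubsection{Finite models}
Let $Y$ be a connected enumerable space and $k \geq 2$.  To \emph{compute}
$\pi_k(Y)$ means to find a finite presentation of this abelian group whose
generators are specified maps $S^k \to Y$.  Any other element can then be written
in terms of the generators by search.  We will use the fact that a surjection
between isomorphic finitely generated abelian groups is injective.

\begin{lem} \label{models}
  \begin{enumerate}[(a)]
  \item The homotopy groups of spheres can be computed.
  \item Let $0 \to \pi' \to \pi_k(Y) \to \pi'' \to 0$ be exact.  Given finite
    presentations of $\pi'$ and $\pi''$, maps representing the generators of
    $\pi'$, and an algorithm evaluating $\pi_k(Y) \to \pi''$ on representatives,
    we can compute $\pi_k(Y)$.
  \item Suppose that $\pi_1(Y)=\ZZ/2$, with a given generator, and that
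    $\pi_2(Y),\ldots,\pi_d(Y)$ have been computed.  Then we can find a finite
    complex $Y_0$ and a $d$-connected map $Y_0 \to Y$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Brown's algorithm \cite{Brown} gives the isomorphism type of $\pi_k$ of any
  simply connected finite complex.

  \textbf{Part (a).} (See \cite{FFWZ} for a faster method.)  The circle is
  trivial.  For a higher sphere, finitely many elements generate $\pi_k$ exactly
  when attaching cells along them kills $\pi_k$.  So we can find generators by
  search.  We then list relations among them until the group presented has the
  right isomorphism type.

  \textbf{Part (b).} Search for preimages of the generators of $\pi''$.
  Evaluate each relator of $\pi''$ on these preimages, and search for an
  expression of the result in the generators of $\pi'$.  These equations and the
  relations of $\pi'$ present $\pi_k(Y)$.

  \textbf{Part (c).} Search for a based map $Y_0 \to Y$ from a connected finite
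  complex such that, for $1 \leq k \leq d$, the group $\pi_k(Y_0)$ is abstractly
  isomorphic to $\pi_k(Y)$ and its image contains the given generators.  This
  can be confirmed: use coset enumeration for $\pi_1$, and then Brown's algorithm
  on the double cover.  Such a map is an isomorphism on $\pi_1,\ldots,\pi_d$.
  One exists, by the usual process of attaching cells.  Finitely many cells
  suffice, since a finite complex with finite $\pi_1$ has finitely generated
  homotopy groups.
\end{proof}

\subsection{Smooth manifolds} \label{S:smooth}

As in the statement of the main theorem of \cite{MW}, a smooth manifold $M$ is
given as a semialgebraic $C^1$ submanifold of some $\RR^\ell$, defined over
$\QQ$.  Being a closed $C^1$ submanifold is a first-order condition, so by
Tarski's algorithm the closed manifolds of this form can be listed.  Every
diffeomorphism type occurs, by Nash's theorem \cite{Nash}, in which the
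approximating polynomials can be taken to have rational coefficients.

Compact semialgebraic sets can be triangulated algorithmically
\cite[Theorem 5.43 and Remark 11.19]{BPR}.  We can also find a simplicial
approximation to a continuous semialgebraic map between them: subdivide until the
star condition, which is first-order, holds.  We regard Grassmannians as sets of
projection matrices.  Then these remarks apply to the inclusions between
Grassmannians, and to the normal Gauss map
$\nu_M:M \to \Gr_{\ell-m}(\RR^\ell) \subset BO$.

We will use only that $\nu_M$ can be found and that closed manifolds can be
listed.  The piecewise polynomial model of \cite[\S2.2]{MW} would therefore serve
equally well.

\subsection{Classifying spaces for spherical fibrations and PL bundles}

A PL manifold is given by a combinatorial triangulation.  Let $G_q$ be the
simplicial monoid whose $k$-simplices are germs along $\Delta^k \times 0$ of PL
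self-maps $h$ of $\Delta^k \times \RR^q$ over $\Delta^k$, such that
$h^{-1}(\Delta^k \times 0)=\Delta^k \times 0$ and $h$ has local degree $\pm1$ on
each fiber.  Restriction to small spheres shows that this is a model for the
monoid of homotopy equivalences of $S^{q-1}$.  Its invertible elements form the
structure group $PL_q$ of PL microbundles.

We keep only the germs defined over $\QQ$.  This does not change the homotopy
types, since a PL map is linear on some triangulation, and the vertices and their
images can be moved slightly to rational positions, leaving the map unchanged
over faces where it is already rational.  The classifying spaces
$BG_q=\overline{W}G_q$ and $BPL_q=\overline{W}PL_q$, and their unions $BG$ and
$BPL$, are now enumerable.  With $O_1=\{\pm 1\}$, the maps
\[BO_1 \to BPL \to BG \leftarrow BG_c\]
are inclusions.  All these spaces have fundamental group $\ZZ/2$, generated by a
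reflection.

\begin{lem} \label{PL}
  \begin{enumerate}[(i)]
  \item Given a PL manifold $M$, we can find the classifying map
    $\nu_M:M \to BPL$ of its stable normal bundle.
  \item Given $k,c \geq 2$, we can compute $\pi_k(BG_c)$ and $\pi_k(BG)$.
  \item Given $k \geq 2$, we can compute $\pi_k(BPL)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \textbf{Part (i).} A simplicial map $M \to BPL_q$ is a system of transition
  functions for a microbundle over $M$.  Search for such a map together with a
  rational PL embedding of a neighborhood of the zero section in
  $\RR^{\dim M+q}$.  The search succeeds because normal microbundles exist in
  high codimension \cite{HW}.

  \textbf{Part (ii).} Write $S=S^{c-1}$.  Evaluating a self-equivalence of $S$
  at a point gives an exact sequence
  \begin{equation} \label{evaluation}
    \pi_k(S) \to \pi_{k+c-2}(S) \to \pi_k(BG_c) \to \pi_{k-1}(S)
    \to \pi_{k+c-3}(S).
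  \end{equation}
  Up to sign, the first and last arrows are Whitehead products with the identity
  \cite{Whi}.  So by Lemma \ref{models}(a) we can find the cokernel of the first
  and the kernel of the last.  The middle arrows are explicit in terms of
  clutching functions $S^{k-1} \times S \to S$, and we can pass between these
  and maps $S^k \to BG_c$ by search.  Now apply Lemma \ref{models}(b).  For
  $BG$, use $\pi_k(BG) \cong \pi_k(BG_{k+2})$; this group is finite.

  \textbf{Part (iii).} We recall the classical description of $\pi_k(G/PL)$
  \cite[Chapters 2 and 4]{MM}.  It is $\ZZ$, $0$, $\ZZ/2$, $0$ for
  $k \equiv 0,1,2,3 \pmod 4$.  For even $k \geq 6$, a generator is the normal
  invariant of a degree one normal map $g:V \to S^k$, where $V$ is the Milnor or
  Kervaire manifold.  To form $V$, plumb copies of the tangent disk bundle of
  $S^{k/2}$ along the graph $E_8$ (if $4 \mid k$) or $A_2$ (otherwise), and cone
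  off the boundary.  The disk bundle is a regular neighborhood of the diagonal
  in $S^{k/2} \times S^{k/2}$, so we can construct a triangulation of $V$.

  Thus the image of $\pi_k(G/PL)$ in $\pi_k(BPL)$ is generated by an element
  $\zeta_k$ with $\zeta_k \circ g \simeq \nu_V$.  The top cell of $V$ is
  attached to a wedge of spheres by a sum of Whitehead products, whose
  suspension is trivial.  So $g^*:\pi_k(BPL) \to [V,BPL]$ is injective, and by
  (i) we can find $\zeta_k$ by search.  We build $\zeta_2$ and $\zeta_4$ into
  the algorithm, and set $\zeta_k=0$ for odd $k$.

  Let $I_k$ be the image of $\pi_k(BPL)$ in the finite group $\pi_k(BG)$.  By
  the exact sequence
  \[0 \to I_{k+1} \to \pi_{k+1}(BG) \to \pi_k(G/PL) \to \pi_k(BPL)
  \to I_k \to 0,\]
  exactly one of the following holds:
  \begin{itemize}
  \item $I_{k+1}=\pi_{k+1}(BG)$ and $\pi_k(G/PL)$ injects;
  \item $k \equiv 2 \pmod 4$, $I_{k+1}$ has index $2$, and $\zeta_k=0$.
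  \end{itemize}
  If $k \equiv 2 \pmod 4$, list elements of $I_{k+1}$ while searching for a
  nullhomotopy of $\zeta_k$.  Eventually we have either all of
  $\pi_{k+1}(BG)$, or half of it and a nullhomotopy.  So for every $k$ we can
  determine $I_k$ and the order of $\zeta_k$.  Now apply Lemma \ref{models}(b)
  to $0 \to \langle\zeta_k\rangle \to \pi_k(BPL) \to I_k \to 0$.
\end{proof}

\section{Immersibility}

As in \cite{HaeP,MW}, PL immersions of codimension other than $2$ are taken to be
locally flat.  In codimension at least $3$ this is automatic.

\begin{thm} \label{main}
  Let $m<n$ with $n \geq 4$, and put $c=n-m$.
  \begin{enumerate}[(i)]
  \item If $c$ is odd or $3m \leq 2n-1$, it is decidable whether a smooth
    $m$-manifold with boundary immerses in $\RR^n$.
  \item If $c$ is even and $3m \geq 2n+2$ (which holds when $5m \geq 4n$), this
    is undecidable, even for closed manifolds.
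  \item If $c \neq 2$, it is decidable whether a PL $m$-manifold with boundary
    immerses in $\RR^n$.
  \item If $c=2$, the existence of a locally flat PL immersion is undecidable
    for $n \geq 8$.  The existence of an arbitrary PL immersion is decidable.
  \end{enumerate}
  In the decidable cases, $m$ and $n$ may be part of the input.
\end{thm}
\begin{proof}
  We may assume $m \geq 2$.  We quote the following criteria.
  \begin{enumerate}[(A)]
  \item A smooth $M$ immerses in $\RR^{m+c}$ if and only if $\nu_M:M \to BO$
    lifts to $BO_c$ \cite{Hirsch}.
  \item For $c=1,2$, a PL manifold $M$ has a locally flat immersion in
    $\RR^{m+c}$ if and only if $\nu_M:M \to BPL$ lifts to $BO_c$
    \cite{HaeP,RS,Wall2}.
  \item For $c \geq 2$, a PL manifold $M$ has a PL immersion in $\RR^{m+c}$,
    with no condition of local flatness, if and only if $\nu_M:M \to BG$ lifts
    to $BG_c$.  See \cite{HaeP,RS} for $c \geq 3$.  For $c=2$, see
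    \cite{CS73,CS76} and the comment in \S\ref{S:summary}.
  \end{enumerate}

  We also recall the higher homotopy groups of these spaces, tensored with
  $\QQ$; the groups themselves are finitely generated.  For $BO$ and $BPL$ they
  have a basis dual to the rational Pontryagin classes $p_i$.  For $BO_c$ they
  have a basis dual to the $p_i$ with $2i<c$ and, if $c$ is even, the Euler
  class $e \in H^c(BSO_c)$, which satisfies $e^2=p_{c/2}$.  For $BG$ they
  vanish.  For $BG_c$, the sequence \eqref{evaluation} leaves a single copy of
  $\QQ$, in degree $c$ if $c$ is even and $2c-2$ if $c$ is odd.

  \subsubsection*{The algorithm}
  In each decidable case we must decide whether $\nu_M$ lifts through a map
  $\ph:A \to B$, which is $BO_c \to BO$, $BO_1 \to BPL$ or $BG_c \to BG$.  We
  first find finite complexes with $(m+1)$-connected maps $A_0 \to A$ and
  $B_0 \to B$, and maps $M \to B_0 \leftarrow A_0$ compatible with $\nu_M$ and
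  $\ph$ up to homotopy.  In the smooth case we use the Grassmannians
  $\Gr_c(\RR^{c+r}) \subset \Gr_r(\RR^{2r})$ with $r=\ell+c+1$, as in
  \S\ref{S:smooth}.  In the PL cases we use Lemmas \ref{models}(c) and \ref{PL},
  making $B_0 \to B$ at least $(\dim A_0)$-connected, and find the two maps to
  $B_0$ by search.

  Since $[M,A_0]=[M,A]$ and $[M,B_0]=[M,B]$, the new lifting problem is
  equivalent to the old one.  If $\ph$ is almost linear through dimension $m$,
  then so is $A_0 \to B_0$, as we see by pulling $L$ back to $B_0$.  Proposition
  \ref{decide} then decides the problem.  Every step is uniform in $m$ and $c$.
  It remains to check that $\ph$ is almost linear.  It is always an isomorphism
  on $\pi_1$, so we need a lift $u$ which is a rational isomorphism on
  $\pi_2,\ldots,\pi_m$.

  \subsubsection*{The smooth case in odd codimension and the PL case in
    codimension 1}
  Here $A=BO_c$ with $c$ odd.  For $c/2<i \leq m$, the class $p_i$ vanishes
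  rationally on $A$.  So some nonzero multiple of it is represented by an
  integral cocycle $\kappa_i$ on $B$ which becomes a coboundary on $A$.  Then
  $\ph$ lifts to the linear fibration $L$ defined by the $\kappa_i$.
  Rationally, passing from $B$ to $L$ kills exactly the homotopy groups dual to
  these $p_i$.  Through dimension $m$, those which remain are the groups of $A$.

  \subsubsection*{The smooth metastable case and the PL case in codimension
    $\geq 2$}
  Here either $\ph$ is $BO_c \to BO$, with $c$ even and $m<2c$, or $\ph$ is
  $BG_c \to BG$.  Through dimension $m$, the rational homotopy of $A$ is that of
  $B$ with at most one extra summand $\QQ$, in some degree $d \geq 2$.  This
  summand is detected by a rational cohomology class on the double cover of $A$.
  For $BO_c$ it is the Euler class.  For $BG_c$ it is a generator of the first
  nonzero reduced rational cohomology group, by the rational Hurewicz theorem.

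  The deck transformation multiplies this class by a sign.  Let $\Lambda$ be
  $\ZZ$, with $\pi_1(B)=\pi_1(A)$ acting by that sign.  By transfer, a nonzero
  multiple of the class comes from a cocycle in $Z^d(A;\Lambda)$.  This cocycle
  is a lift $u$ of $\ph$ to the linear fibration defined by
  $0 \in Z^{d+1}(B;\Lambda)$.  Since
  $\pi_k(L)=\pi_k(B) \oplus \pi_k(K(\ZZ,d))$, it is a rational isomorphism
  through dimension $m$.  This proves all the decidability statements.

  \subsubsection*{Even codimension: encoding equations}
  Now fix an even $c$ and $m \geq 2c+2$, and let $B$ be $BO$ or $BPL$.  By (A)
  and (B), it suffices to show that no algorithm decides whether
  $\nu_M:M \to B$ lifts to $BO_c$, for closed $m$-manifolds in the corresponding
  category.

  We first fix some data which depend only on $c$.  Let $\iota$ be the identity
  of $S^c$, let $t$ be the order of the finite group $\pi_{2c-1}(BSO_c)$, and
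  put
  \[Y=S^c \cup_{t[\iota,\iota]} D^{2c}.\]
  The tangent bundle of $S^c$ extends to an oriented bundle $\xi$ over $Y$.
  Since $TS^c$ is stably trivial, the stable class of $\xi$ is pulled back from
  a stable bundle $\beta$ over $Y/S^c=S^{2c}$.

  Solvability of polynomial equations in integers is undecidable \cite{Mat}.  By
  introducing variables for monomials, we may restrict to systems of degree at
  most $2$.  For each variable $x$, add one new variable $y$ and the equation
  $y=x^2$.  The enlarged system has the property that \emph{every solution in
  $\frac12\ZZ$ is integral}.  Homogenize it with a variable $x_0$, obtaining
  quadratic forms
  \[Q_k=\sum_{0 \leq i \leq j \leq r} a_{ij}^{(k)}x_ix_j.\]
  Let $Z$ be $S^c_0 \vee \cdots \vee S^c_r$ with a $2c$-cell attached along
  $\sum a_{ij}^{(k)}[\iota_i,\iota_j]$ for each $k$, where $\iota_i$ is the
  inclusion of $S^c_i$.  Glue $Y$ to $Z$ along $S^c=S^c_0$ to form $X$, and let
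  $\gamma$ be the pullback of $\beta$ along $X \to X/Z=S^{2c}$.  We claim:
  \begin{enumerate}[(1)]
  \item If the system is solvable, then $\gamma$ is represented by a vector
    bundle of rank $c$.
  \item If $p_{c/2}(\gamma)=v^2$ in $H^{2c}(X;\QQ)$ for some
    $v \in H^c(X;\ZZ)$, then the system is solvable.
  \end{enumerate}

  For (1), take a solution $x$ with $x_0=1$, and map $S^c_i$ to $S^c$ with
  degree $x_i$.  The $k$th attaching map goes to $Q_k(x)[\iota,\iota]=0$.  So we
  get a retraction $\rho:X \to Y$ with $\rho(Z) \subseteq S^c$, and $\rho^*\xi$
  represents $\gamma$.

  For (2), let $v_i$ be the value of $v$ on $S^c_i$.  Since a Whitehead product
  is the attaching map of the top cell of $S^c \times S^c$, the class $v^2$ takes
  the value $2Q_k(v_0,\ldots,v_r)$ on the $k$th cell of $Z$ and $2tv_0^2$ on the
  top cell of $Y$, for suitable orientations.  On $Y$ we have $v^2=e(\xi)^2$, so
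  $v_0=\pm\chi(S^c)=\pm 2$.  On $Z$ we have $v^2=0$.  Thus the numbers $v_i/v_0$
  form a solution in $\frac12\ZZ$, and hence in $\ZZ$.

  \subsubsection*{Even codimension: finding the manifold}
  We claim that there are a closed smooth $m$-manifold $M$, a finite complex
  $W$, and maps $W \to M \xrightarrow{g} X$ such that
  \begin{enumerate}[(1)]
    \setcounter{enumi}{2}
  \item $g^*\gamma \cong \nu_M$, the map $H^c(X;\ZZ) \to H^c(W;\ZZ)$ is
    surjective, and the map $H^{2c}(X;\QQ) \to H^{2c}(W;\QQ)$ is injective.
  \end{enumerate}
  The bundle $\gamma$ is orientable, and the Hurewicz map of its Thom spectrum
  is a rational isomorphism.  So the Pontryagin--Thom construction gives a
  closed, possibly disconnected, $2c$-manifold $T$ and a map $T \to X$ which
  pulls $\gamma$ back to $\nu_T$ and is surjective on $H_{2c}(-;\QQ)$.

  Consider the normal map $T \times S^{m-2c} \to T \to X$, and let $D$ be a
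  hemisphere of $S^{m-2c}$.  Since $m \geq 2(c+1)$, surgery below the middle
  dimension \cite[Theorem 1.2]{WallBk} in the interior of $T \times D$ turns
  this piece into a manifold $W$ whose map to $X$ is $(c+1)$-connected.  Let $M$
  be the resulting closed manifold.  The last condition of (3) holds because
  $\partial W$ still contains a copy of $T$.  This proves the claim, and a
  smooth triangulation of $M$ gives a PL example.

  Condition (3) can be confirmed, by \S\ref{S:smooth} or Lemma \ref{PL}(i).
  Closed manifolds can be listed in either category; in the PL case one confirms
  by search that the links are PL spheres.  So from the system of equations we
  can find some $M$ satisfying (3).

  If the system is solvable, then $\nu_M$ lifts to $BO_c$ by (1).  Conversely,
  suppose that $\nu_M$ is represented by a vector bundle $\eta$ of rank $c$.  It
  is orientable, since $\gamma$ is.  By (3), $e(\eta)|_W$ is the pullback of some
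  $v \in H^c(X;\ZZ)$.  The rational classes $v^2$ and $p_{c/2}(\gamma)$ then
  agree on $W$, and therefore on $X$.  By (2), the system is solvable.  So an
  algorithm for the lifting problem would solve Hilbert's tenth problem.
\end{proof}

\end{document}
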